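\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate[1]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\DA}{\mathbb{A}}
\newcommand{\DP}{\mathbb{P}}
\newcommand{\DZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
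\newcommand{\opp}{\mathrm{op}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\KVar}{K_0(\mathrm{Var}_{\DA^1})}
\newcommand{\Ksat}{K_0(\mathrm{sat}_k^{\DZ_2})}

\title{A short construction of the Landau-Ginzburg motivic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lunts and Schn\"urer proved that categories of matrix factorizations define a
ring morphism from the Grothendieck ring of varieties over $\DA^1$ to the
Grothendieck ring of saturated dg categories. We give a short proof of their
theorem. One d\'evissage along a stratification yields the Thom-Sebastiani
theorem, and smoothness follows from it. The compactification needed for
multiplicativity is a hypersurface given by one explicit equation. We include
a proof of the blowing-up formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

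The goal of this article is a short proof of the main theorem of \cite{LS2},
which constructs a motivic measure from categories of matrix factorizations.

We work over an algebraically closed field $k$ of characteristic zero.
Varieties are reduced, separated and of finite type over $k$, and dg means
differential $\DZ_2$-graded. For a regular function $W$ on a smooth variety
$X$, let $\MF(X,W)$ be its category of matrix factorizations, and put
\[
  \MF(W)=\prod_{a\in k}\MF(X,W-a).
\]
Let $\MF(W)^{\dg,\natural}$ be the standard enhancement of the Karoubi
envelope of $\MF(W)$; we recall it in section~\ref{s:cech}.

Write $\KVar$ for the Grothendieck ring of varieties over $\DA^1$. Its product
is $[X,W]\cdot[Y,V]=[X\times Y,W*V]$, where $(W*V)(x,y)=W(x)+V(y)$. Write
$\Ksat$ for the Grothendieck ring of saturated dg categories.

\begin{theorem}[Lunts-Schn\"urer]\label{t:main}
If $X$ is a smooth variety and $W\colon X\to\DA^1$ is proper, then
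$\MF(W)^{\dg,\natural}$ is saturated. There is exactly one ring morphism
\[
  \mu\colon \KVar\to\Ksat
\]
such that $\mu[X,W]$ is the class of $\MF(W)^{\dg,\natural}$ for all such
pairs. Even as a morphism of groups, $\mu$ is determined by its values on the
pairs with $X$ smooth and connected and $W$ projective.
\end{theorem}

As in \cite{LS2}, we define $\mu$ using Bittner's presentation and prove
multiplicativity by compactifying $W*V$. The steps are as follows.

We compute morphisms of matrix factorizations with a \v{C}ech resolution of
$\cO_X$, regarded as a dg algebra. We also allow tensor products and opposites
of such algebras. External products and duality are then strict dg functors,
and the K\"unneth map is an isomorphism of complexes.

Next we cut $X$ into smooth affine strata on which $W$ is constant or smooth.
The structure sheaves of the strata on which $W$ vanishes generate the derived
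category of our enhancement (Proposition~\ref{p:generators}). Products of such
strata stratify $X\times Y$ in the same way, and this gives the
Thom-Sebastiani Theorem~\ref{t:TS}. Smoothness follows by looking at the
structure sheaf of the diagonal.

Finally, we compactify $X$ and $Y$ and blow up their product until the pole
divisors of $W$ and $V$ are locally comparable. Up to symmetry, the graph of
$W*V$ then has the equation $1+g=tu$ at infinity, where $g=V/W$ and $u=1/W$.
One differentiation shows that $t$ has no critical point there. The boundary
has the form $F\times\DA^1$, so $\mu$ kills it.

The substantial inputs are Bittner's theorem and Hironaka's resolution of
singularities. Otherwise we use basic facts on dg categories and on coherent
sheaves, which are stated where they occur. Apart from the definitions,
nothing is taken from \cite{LS2} or from its companion \cite{LS1}.

Let us compare with earlier work. The proof in \cite{LS2} passes through
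Orlov's equivalence with singularity categories and through generation
theorems for derived categories of singular schemes, with separate cases for
flat and constant functions. It compares several enhancements and lifts the
duality to one of them up to homotopy. Its compactification uses functorial
resolution and an \'etale local study of binomial hypersurfaces. None of this
is needed here. The Thom-Sebastiani theorem and smoothness are also treated by
Lin and Pomerleano \cite{LP}, via singularity categories, and by Preygel
\cite{Pr}, via derived algebraic geometry. Isolated singularities are treated
by Dyckerhoff \cite{Dy}.

Several of our tools are borrowed. The \v{C}ech model appears in
\cite{LP,LS1}. Generation by stratification is modelled on the arguments of
Rouquier \cite{Ro} and Lunts \cite{Lu} for coherent sheaves. The diagonal is
used to prove smoothness in \cite{Dy,LP,LS2}. The blowing-up formula of
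section~\ref{s:blowup} is due to \cite{LS1} and is quoted in \cite{LS2}; our
proof adapts Orlov's argument \cite{Or}, \cite[Ch.~11]{Hu}. The blowing-ups in
section~\ref{s:compact} are an instance of Goward's algorithm \cite{Go}. Chen
and Yu \cite[\S3.1]{CY} applied them to $W*V$ in their work on twisted de Rham
cohomology and showed that the result is non-degenerate at infinity. We
observe that the graph over their compactification is what
Theorem~\ref{t:main} requires.

\section{Grothendieck ring of saturated dg categories}

For a small dg category $\cA$, let $D(\cA)$ be the derived category of right
dg modules. Its compact objects are the \emph{perfect} modules, which form the
thick closure of the representable modules $\widehat x$. Let $\Perf(\cA)$ be
the dg category of cofibrant perfect modules. A \emph{localizing} subcategory
is a triangulated subcategory closed under direct sums. A set of objects
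\emph{generates} $D(\cA)$ if no smaller localizing subcategory contains it.

The category $\cA$ is \emph{smooth} if its diagonal bimodule is perfect. It is
\emph{proper} if its morphism complexes have finite dimensional cohomology and
$D(\cA)$ has a compact generator. It is \emph{saturated} if it is smooth and
proper and $\cA\to\Perf(\cA)$ is a quasi-equivalence. We use the following
standard facts; see \cite[\S\S4--5]{Ke}, \cite[Lemma~2.6]{TV} and, for
smoothness in (D3), \cite[Thm.~3.24]{LS0}.
\begin{enumerate}[label=(D\arabic*)]
\item Compact objects that generate $D(\cA)$ have all perfect modules in their
thick closure. A dg functor $\cA\to\cB$ that is a quasi-isomorphism on
morphism complexes, and whose image generates $D(\cB)$, is a \emph{Morita
equivalence}. This means that restriction $D(\cB)\to D(\cA)$ is an
equivalence, and it implies that $\Perf(\cA)\to\Perf(\cB)$ is a
quasi-equivalence.
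\item Smoothness and properness are preserved by Morita equivalences, tensor
products and opposites. If $\cA$ has both properties, $\Perf(\cA)$ is
saturated.
\item The components of a semi-orthogonal decomposition of a saturated dg
category are saturated.
\end{enumerate}

The group $\Ksat$ is generated by the quasi-equivalence classes of saturated
dg categories. There is a relation $\cT=\cU+\cV$ for each semi-orthogonal
decomposition $H^0\cT=\langle H^0\cU,H^0\cV\rangle$ into admissible
subcategories \cite{BLL,LS2}. For $\cA$ smooth and proper, we write $\{\cA\}$
for the class of $\Perf(\cA)$.

\begin{lemma}\label{l:smooth}
Let $\cA$ be smooth. Then $D(\cA)$ has a compact generator, and a module whose
values have finite dimensional cohomology is perfect.
\end{lemma}

\begin{proof}
The diagonal lies in the thick closure of finitely many bimodules
$\cA(-,x_i)\otimes\cA(y_i,-)$. Tensoring with a module $N$, we see that $N$
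lies in the thick closure of the modules $N(y_i)\otimes_k\widehat{x_i}$. Both
claims follow.
\end{proof}

\begin{lemma}\label{l:sod}
Let $\cB,\cA_1,\dots,\cA_n$ be smooth and proper, and let $\Phi_i$ be a dg
functor from $\cA_i$ to perfect $\cB$-modules. Assume that
\begin{enumerate}
\item $H^*\cA_i(x,y)\to\Hom^*_{D(\cB)}(\Phi_ix,\Phi_iy)$ is always bijective,
\item $\Hom^*_{D(\cB)}(\Phi_ix,\Phi_jy)=0$ for $i>j$, and
\item the images of the $\Phi_i$ generate $D(\cB)$.
\end{enumerate}
Then $\{\cB\}=\sum_i\{\cA_i\}$.
\end{lemma}

\begin{proof}
Put $\cT=\Perf(\cB)$. Every saturated full subcategory $\cU\subset\cT$ is
admissible. Indeed, for $t\in\cT$ the modules $\cT(-,t)$ over $\cU$ and
$\cT(t,-)$ over $\cU^\opp$ are perfect by Lemma~\ref{l:smooth}, hence
representable up to quasi-isomorphism.

Composing with the bar resolution, we may assume that the $\Phi_i$ land in
$\cT$. The thick closure $\cU$ of the image of $\Phi_n$ is quasi-equivalent to
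$\Perf(\cA_n)$, so it is admissible. By (D3), $\cU^\perp$ is saturated, so it
is admissible too. Thus $\{\cB\}=\{\cU^\perp\}+\{\cA_n\}$. Projecting to
$\cU^\perp$ shows that it is the thick closure of the images of
$\Phi_1,\dots,\Phi_{n-1}$. Now use induction.
\end{proof}

The product of $\Ksat$ is $\{\cA\}\{\cB\}=\{\cA\otimes\cB\}$, with unit
$\{k\}$. It respects the relations by Lemma~\ref{l:sod}, applied to the
inclusions of $\cA\otimes\cU$ and $\cA\otimes\cV$ into $\cA\otimes\cT$.

\section{Grothendieck ring of varieties over \texorpdfstring{$\DA^1$}{A1}}

For a variety $S$, the group $K_0(\mathrm{Var}_S)$ is generated by the classes
of varieties over $S$, with relations $[X]=[Y]+[X\setminus Y]$ for closed
$Y\subset X$. We need the cases $S=\DA^1$ and $S=\Spec k$.

\begin{theorem}[{\cite[Thm.~5.1]{Bi}}]\label{t:bittner}
The group $K_0(\mathrm{Var}_S)$ has the following presentation. The generators
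are the classes of smooth varieties that are proper over $S$. The relations
are $[\emptyset]=0$ and $[X']-[E]=[X]-[Y]$, where $X'$ is the blowing-up of
such a variety $X$ along a smooth closed subvariety $Y$, and $E$ is the
exceptional divisor. The group is already generated by the smooth connected
varieties that are projective over $S$.
\end{theorem}

\section{Thom-Sebastiani theorem and smoothness}

\subsection{Factorizations}

Let $W$ be a regular function on a variety $X$. A \emph{factorization} of $W$
is a $\DZ_2$-graded quasi-coherent sheaf $M$ with an odd $\cO_X$-linear
endomorphism $d$ such that $d^2=W$. It is a \emph{matrix factorization} if $M$
is a vector bundle of finite rank. It is \emph{contractible} if $1=ds+sd$ for
some odd $\cO_X$-linear $s$.

Factorizations of $W$ form an abelian category, and a bounded complex of them
has a totalization $\Tot$. A factorization $K$ of $0$ is called a
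\emph{complex} and has a graded cohomology sheaf $\cH(K)$. With the usual
signs, tensor products add the functions, and the dual $E^\vee$ of a matrix
factorization of $W$ is one of $-W$. We view a sheaf killed by $W$ as an even
factorization with $d=0$.

The next two lemmas are well known (cf.\ \cite{Po,LS1,Dy}). We write
$\Sing(W)$ for the set of critical points of $W$.

\begin{lemma}\label{l:res}
Let $X$ be smooth. Every coherent factorization has a finite resolution by
matrix factorizations. If $X$ is affine, every factorization has a finite
resolution by factorizations that are projective as modules.
\end{lemma}

\begin{proof}
A coherent factorization $M$ is, as a graded sheaf, a quotient of a vector
bundle $P$ \cite[Ex.~III.6.8]{Ha}. Form the graded bundle $P\oplus dP$, where
$dP$ is a shifted copy of $P$, and set $d(x+dy)=Wy+dx$. This is a matrix
factorization that surjects onto $M$. Repeat with the kernel. After $\dim X$
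steps the kernel is locally free. In the affine case use free modules in the
same way.
\end{proof}

\begin{lemma}\label{l:jacobi}
Let $X$ be smooth and affine, and let $P$ be a factorization of $W$ that is
projective as a module. Then $W$ and $\xi(W)$, for any vector field $\xi$, act
null-homotopically on $P$. In particular, $P$ is contractible if
$\Sing(W)\cap W^{-1}(0)=\emptyset$.
\end{lemma}

\begin{proof}
A homotopy for $W$ is $d/2$. Choose an even connection $\nabla$ on $P$. Then
$s=[\nabla_\xi,d]$ is $\cO_X$-linear, and $ds+sd=[\nabla_\xi,d^2]=\xi(W)$.
Under the last assumption, $W$ and the $\xi(W)$ generate the unit ideal.
\end{proof}

\subsection{\v{C}ech enhancements}\label{s:cech}

From now on $X$ is smooth.

\begin{definition}
A \emph{\v{C}ech algebra} on $X$ is a bounded, non-negatively $\DZ$-graded
differential $\cO_X$-algebra $R$ such that $\cO_X\to R$ is a
quasi-isomorphism, and each $R^p$ is a finite sum of direct images of sheaves
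$\cO_U$ with $U\subset X$ affine and open. Here $\cO_X$ is central and the
differential is $\cO_X$-linear.
\end{definition}

The basic example is the ordered \v{C}ech complex of a finite affine covering,
with the cup product. Since $X$ is separated, \v{C}ech algebras are closed
under $\otimes$, $\boxtimes$ and opposites.

For a complex $K$, let $\Gamma_R(K)$ be the $\DZ_2$-graded total complex of
$\Gamma(X,K\otimes R)$. The functor $\Gamma_R$ is exact and commutes with
direct sums. For a quasi-coherent sheaf $M$, the complex $M\otimes R$ is a
resolution by sheaves without higher cohomology. So the finite filtration by
the degree in $R$ gives a natural spectral sequence
\begin{equation}\label{e:ss}
  E_2^p=H^p(X,\cH(K))\ \Longrightarrow\ H^*\Gamma_R(K).
\end{equation}

\begin{definition}
The objects of the dg category $\cC_R(X,W)$ are the matrix factorizations of
$W$. The morphism complex from $E$ to $F$ is $\Gamma_R(\sHom(E,F))$.
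Composition is induced by that of $\sHom$ and by the product of $R$.
\end{definition}

By \eqref{e:ss}, the algebra maps $R\to R\otimes R'\leftarrow R'$ induce
quasi-equivalences. So the choice of $R$ does not matter, and we often omit
it. For the basic example we get the \v{C}ech enhancement of $\MF(X,W)$
\cite[\S2]{LP}, \cite[\S2.6]{LS1}. It is one of the equivalent enhancements
allowed in \cite{LS2}, so by definition
\[
  \MF(W)^{\dg,\natural}=\prod_{a\in k}\Perf\cC(X,W-a).
\]

Let $E,F$ be matrix factorizations of $W$. By Lemma~\ref{l:jacobi},
\begin{equation}\label{e:support}
  \cH(\sHom(E,F))\ \text{is coherent and supported in}\
  \Sing(W)\cap W^{-1}(0).
\end{equation}
So by \eqref{e:ss} only the critical values $a$ contribute to the product
above. They are finite in number by generic smoothness. Hence
$\MF(W)^{\dg,\natural}$ is quasi-equivalent to $\Perf\cC(W)$, where
\[
  \cC(W)=\coprod_{a\in k}\cC(X,W-a)
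\]
has zero morphism complexes between different summands.

Let $f\colon X'\to X$ be a morphism of smooth varieties. We denote the
pullback of $W$ by $W$ again. A \v{C}ech algebra $R'$ on $X'$ with an algebra
map $f^*R\to R'$ gives a dg functor $f^*\colon\cC_R(X,W)\to\cC_{R'}(X',W)$. We
can always take $R'=f^*R\otimes R''$ with $R''$ any \v{C}ech algebra on $X'$.
If $f$ is a closed embedding, we can take $R'=f^*R$.

\subsection{Generators}

Put $D(X,W)=D(\cC_R(X,W))$. Any factorization $M$ of $W$ defines a right dg
module
\[
  h_M(E)=\Gamma_R(\sHom(E,M)),
\]
which is representable if $M$ is a matrix factorization. The functor
$M\mapsto h_M$ is exact and commutes with direct sums. So for a bounded
complex $M_\bullet$ of factorizations, $h_{\Tot M_\bullet}$ is an iterated
extension of shifts of the $h_{M_q}$. It is also an iterated extension of
shifts of the $h_{H_q(M_\bullet)}$. In particular, $h_M$ is perfect for
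coherent $M$, by Lemma~\ref{l:res}.

We say that $M$ \emph{lies in} a localizing subcategory $\cL\subset D(X,W)$ if
$h_M$ does. The following rules hold.
\begin{enumerate}[label=(L\arabic*)]
\item If all terms but one of a finite exact sequence lie in $\cL$, so does
the remaining term. Contractible factorizations lie in $\cL$.
\item The factorizations lying in $\cL$ are closed under shifts, direct sums,
summands and unions of increasing sequences.
\item Let $Z\subset X$ be closed with ideal $I$. If all factorizations killed
by $I$ lie in $\cL$, so do all factorizations supported on $Z$.
\end{enumerate}
For unions, use the exact sequence
$0\to\bigoplus M_n\to\bigoplus M_n\to\bigcup M_n\to0$. For (L3), let
$M_n\subset M$ be the part killed by $I^n$. Then $M=\bigcup M_n$, and $I$
kills $M_n/M_{n-1}$.

A \emph{$W$-stratification} of $X$ is a chain of closed subsets
$\emptyset=Z_0\subset\dots\subset Z_n=X$ such that each stratum
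$S_l=Z_l\setminus Z_{l-1}$ is a smooth affine variety on which $W$ is constant
or smooth. Such chains exist by generic smoothness and Noetherian induction.
For a stratum $S$ we denote the direct image of its structure sheaf on $X$ by
$\cO_S$.

\begin{proposition}\label{p:generators}
Given a $W$-stratification, $D(X,W)$ is generated by the modules $h_{\cO_S}$,
where $S$ runs through the strata with $W|_S=0$.
\end{proposition}

\begin{proof}
Let $\cL$ be the localizing subcategory that these modules generate. We show
that every factorization lies in $\cL$. This suffices because the
representable modules generate.

First let $M$ be a factorization on a stratum $\iota\colon S\to X$. We claim
that $\iota_*M$ lies in $\cL$. The morphism $\iota$ is affine, so $\iota_*$ is
exact and commutes with direct sums. If $W|_S$ is smooth or a non-zero
constant, then $M$ has a finite resolution by contractible factorizations, by
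Lemmata~\ref{l:res} and~\ref{l:jacobi} applied to $S$. If $W|_S=0$, then $M$
is an extension of two graded modules with zero differential, namely $\ker d$
and a shift of $\operatorname{im}d$. Each has a finite resolution by summands
of graded free modules. In both cases the claim follows from (L1) and (L2).

Now we show by induction on $l$ that any $M$ supported on $Z_l$ lies in $\cL$.
By (L3) we may assume that the ideal of $Z_l$ kills $M$. Let $\iota$ be the
inclusion of $S_l$. The kernel and cokernel of $M\to\iota_*\iota^*M$ are
supported on $Z_{l-1}$, and its target lies in $\cL$ by the claim. Apply (L1).
\end{proof}

\subsection{Thom-Sebastiani theorem}

Let $X$ and $Y$ be smooth varieties with functions $W$, $V$ and \v{C}ech
algebras $R$, $R'$. On $X\times Y$ we use $R\boxtimes R'$.

\begin{theorem}\label{t:TS}
The external tensor product is a Morita equivalence
\[
  \boxtimes\colon\cC(W)\otimes\cC(V)\to\cC(W*V).
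\]
\end{theorem}

\begin{proof}
Fix $c\in k$. Let $E,E'$ be matrix factorizations of $W-a$, $W-a'$, and let
$F,F'$ be matrix factorizations of $V-b$, $V-b'$, where $a+b=a'+b'=c$. Then
\[
  \sHom(E\boxtimes F,E'\boxtimes F')=\sHom(E,E')\boxtimes\sHom(F,F').
\]
Suppose that $a=a'$. For complexes $K$, $L$ we have
$\Gamma_R(K)\otimes_k\Gamma_{R'}(L)=\Gamma_{R\boxtimes R'}(K\boxtimes L)$,
because only sections over products of affine sets occur. So $\boxtimes$ is an
isomorphism on morphism complexes.

Suppose that $a\ne a'$. Then $\sHom(E,E')$ is a factorization of the non-zero
constant $a-a'$, and $s=d/(2(a-a'))$ contracts it. So $s\otimes1$ contracts
the external product. Thus the morphism complex in the target is acyclic,
while the one in the source is zero.

By (D1) it remains to show that the localizing subcategory $\cL$ generated by
the $E\boxtimes F$ is all of $D(X\times Y,W*V-c)$. Choose a $W$-stratification
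of $X$ and a $V$-stratification of $Y$. The products $S\times T$ of strata, in
lexicographic order, form a $(W*V)$-stratification: the function $W*V$ is
smooth on $S\times T$ unless both $W|_S$ and $V|_T$ are constant. By
Proposition~\ref{p:generators} it suffices to show that $\cO_S\boxtimes\cO_T$
lies in $\cL$ when $W|_S=a$, $V|_T=b$ and $a+b=c$.

The sections of $\cO_S$ over an affine open set have countable dimension over
$k$. So $\cO_S$ is the union of an increasing sequence of coherent subsheaves
$M_n$ \cite[Ex.~II.5.15]{Ha}. Likewise $\cO_T=\bigcup N_n$. Resolve $M_n$ and
$N_n$ by matrix factorizations of $W-a$ and $V-b$ (Lemma~\ref{l:res}). Since
$\boxtimes$ is exact, $M_n\boxtimes N_n$ lies in $\cL$ by (L1). So does the
union $\cO_S\boxtimes\cO_T$, by (L2).
\end{proof}

\subsection{Smoothness}

\begin{theorem}\label{t:smooth}
For any function $W$ on a smooth variety $X$, the dg category
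$\cA=\cC_R(X,W)$ is smooth.
\end{theorem}

\begin{proof}
Transposition $F\mapsto F^\vee$ identifies $\cA^\opp$ with
$\cC_{R^\opp}(X,-W)$. Use $R\boxtimes R^\opp$ on $X\times X$. The structure
sheaf $\cO_\Delta$ of the diagonal is killed by $W*(-W)$. So it is a coherent
factorization, and $h_{\cO_\Delta}$ is perfect. By Theorem~\ref{t:TS}, its
restriction along $\boxtimes$ is perfect. Hence so is the component of this
restriction on the summand $\cA\otimes\cA^\opp$. This component is the
bimodule
\[
  (E,F)\mapsto h_{\cO_\Delta}(E\boxtimes F^\vee)
  =\Gamma_{R\otimes R^\opp}(\sHom(E,F)).
\]
The map $R\otimes R^\opp\to R$, $r\otimes r'\mapsto(-1)^{|r||r'|}r'r$, is
right $R\otimes R^\opp$-linear for the two-sided action on $R$. So it induces
a morphism from this bimodule to the diagonal bimodule
$(E,F)\mapsto\Gamma_R(\sHom(E,F))$. On each value, this morphism is left
inverse to the quasi-isomorphism induced by $R\to R\otimes R^\opp$. It is
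therefore a quasi-isomorphism, and the diagonal bimodule is perfect.
\end{proof}

\subsection{Properness and restriction}

\begin{proposition}\label{p:proper}
If $W$ is proper, then $\cC(X,W)$ is proper.
\end{proposition}

\begin{proof}
The fiber $W^{-1}(0)$ is complete. So the morphism complexes have finite
dimensional cohomology, by \eqref{e:ss} and \eqref{e:support}. A compact
generator exists by Theorem~\ref{t:smooth} and Lemma~\ref{l:smooth}.
\end{proof}

So for proper $W$ the category $\MF(W)^{\dg,\natural}$ is saturated. Its class
is
\[
  m(X,W):=\{\cC(W)\}=\sum_{a\in k}\{\cC(X,W-a)\}.
\]
It is zero if $W$ has no critical point.

\begin{proposition}\label{p:open}
Let $U\subset X$ be an open subset containing $\Sing(W)$. Then restriction
$\cC(W)\to\cC(W|_U)$ is a Morita equivalence.
\end{proposition}

\begin{proof}
A sheaf supported in the closed set $\Sing(W)$ has the same cohomology on $X$
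and on $U$. So restriction is a quasi-isomorphism on morphism complexes, by
\eqref{e:ss} and \eqref{e:support}.

Let $F$ be a matrix factorization of $W-a$ on $U$. Its direct image on $X$
contains a coherent graded subsheaf $N$ with $N|_U=F$
\cite[Ex.~II.5.15]{Ha}. Then $N+dN$ is a coherent factorization extending $F$.
By Lemma~\ref{l:res}, $F$ has a finite resolution by restrictions of matrix
factorizations on $X$. So these generate, and (D1) applies.
\end{proof}

\section{Blowing-ups}\label{s:blowup}

The following formulas are consequences of the main results of \cite{LS1}. A
reader who accepts those may skip this section.

Let $X$ be smooth, let $W$ be proper, and let $i\colon Y\to X$ be a smooth
connected closed subvariety of codimension $r\ge2$ with normal bundle $N$. Let
$\pi\colon X'\to X$ be the blowing-up, $j\colon E\to X'$ the exceptional
divisor and $p\colon E\to Y$ the projection. Put $\cO(1)=\cO(-E)|_E$.

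\begin{proposition}\label{p:blowup}
In $\Ksat$ we have
\[
  \{\cC(E,W)\}=r\{\cC(Y,W)\},\qquad
  \{\cC(X',W)\}=\{\cC(X,W)\}+(r-1)\{\cC(Y,W)\}.
\]
\end{proposition}

\begin{proof}
Choose \v{C}ech algebras $R$ on $X$ and $R'$ on $X'$ with a map $\pi^*R\to R'$.
Use $i^*R$ on $Y$ and $j^*R'$ on $E$. Then $j^*\pi^*=p^*i^*$ as dg functors.
Restriction of modules along $j^*$ is a dg functor $j_*$ with
$j_*h_M=h_{j_*M}$. On derived categories it is right adjoint to extension of
scalars, which we also call $j^*$. We write $M$ for $h_M$, and $\Hom^*$ for
graded morphisms in the derived categories. We verify the hypotheses of
Lemma~\ref{l:sod}.

\textbf{Step 1: Pullbacks.}
Let $F,F'$ be matrix factorizations on $X$ and $G,G'$ on $Y$. We claim that
pullback gives $\Hom^*(F,F')\cong\Hom^*(\pi^*F,\pi^*F')$ and that
\begin{equation}\label{e:twists}
  \Hom^*(p^*G(l),p^*G'(l'))\cong
  \begin{cases}
    \Hom^*(G,G')&\text{if }l=l',\\
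    0&\text{if }0<l-l'<r.
  \end{cases}
\end{equation}
In each case we need the acyclicity of the totalization of a bounded complex
of complexes, graded by the \v{C}ech degree. It suffices that this bounded
complex be exact, and exactness does not depend on the differentials of
$F,F',G,G'$. So the claim follows from the projection formula and the
identities $\mathbf R\pi_*\cO=\cO$, $\mathbf Rp_*\cO=\cO$, and
$\mathbf Rp_*\cO(-l)=0$ for $0<l<r$.

\textbf{Step 2: The projective bundle.}
Let $F$ be a matrix factorization on $E$. For $n\gg0$ the bundle $F(n)$ is
regular, that is, $R^qp_*F(n-q)=0$ for $q>0$. So it has Quillen's canonical
resolution \cite[\S8.1]{Qu}
\[
  0\to p^*T_{r-1}(1-r)\to\dots\to p^*T_0\to F(n)\to0 .
\]
The $T_q$ are vector bundles on $Y$, given by $\cO_Y$-linear functors of
$F(n)$. So they inherit differentials with square $W$, and this is a
resolution by matrix factorizations. Thus the objects $p^*G(l)$, $l\in\DZ$,
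generate $D(E,W)$. The exact Koszul complex
\begin{equation}\label{e:koszul}
  0\to p^*\Lambda^rN^\vee(-r)\to\dots\to p^*N^\vee(-1)\to\cO_E\to0
\end{equation}
shows that those with $-r<l\le0$ suffice. Together with \eqref{e:twists} and
Lemma~\ref{l:sod}, this proves the first formula.

\textbf{Step 3: Morphisms on $X'$.}
Put $\Phi_0=\pi^*$, and $\Phi_lG=j_*(p^*G(l))$ for $-r<l<0$. These functors
have coherent, hence perfect, values. For $l<0$, \eqref{e:twists} gives
\[
  \Hom^*(\Phi_0F,\Phi_lG)=\Hom^*(p^*i^*F,p^*G(l))=0 .
\]

Let $Q$ be a matrix factorization on $E$, and let $P_\bullet\to j_*Q$ be a
finite resolution by matrix factorizations. The counit $j^*j_*Q\to Q$ is
represented by $\Tot j^*P_\bullet\to Q$. The resolution
$0\to\cO(-E)\to\cO\to\cO_E\to0$ shows that the homology of $j^*P_\bullet$ is
$Q$ in degree $0$ and $Q(1)$ in degree $1$. So the cone of the counit is a
shift of $Q(1)$. Therefore
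\[
  j_*\colon\Hom^*(Q,Q')\to\Hom^*(j_*Q,j_*Q')
\]
is bijective whenever $\Hom^*(Q(1),Q')=0$. By \eqref{e:twists} this holds for
$Q=p^*G(l)$ and $Q'=p^*G'(l')$ with $-r<l'\le l<0$. With Step~1 we obtain
conditions (a) and (b) of Lemma~\ref{l:sod} for $\Phi_{1-r},\dots,\Phi_0$.

\textbf{Step 4: Generation on $X'$.}
Let $\cL$ be generated by the images of the $\Phi_l$. Let $G$ be a matrix
factorization on $Y$, and resolve $i_*G$ by matrix factorizations $P_\bullet$.
We have $\mathbf L_q\pi^*(i_*\cO_Y)=j_*\Omega^q_{E/Y}(q)$
\cite[Prop.~11.12]{Hu}. Since $G$ is locally free on $Y$, it follows that
\[
  H_q(\pi^*P_\bullet)=j_*\bigl(p^*G\otimes\Omega^q_{E/Y}(q)\bigr),
  \qquad 0\le q<r.
\]
This is natural in the bundle $G$, so it respects the differentials. A twisted
truncation of \eqref{e:koszul} resolves $\Omega^q_{E/Y}(q)$ by the bundles
$p^*\Lambda^sN^\vee(q-s)$ with $q<s\le r$. For $q\ge1$ these twists satisfy
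$-r<q-s<0$, so $H_q$ lies in $\cL$. As $\Tot\pi^*P_\bullet$ lies in $\cL$, so
does $H_0=j_*p^*G$.

By Step~2, $\cL$ now contains $j_*D(E,W)$. By (L3), every factorization
supported on $E$ lies in $\cL$. Finally, let $F$ be a matrix factorization on
$X'$, and resolve the coherent factorization $\pi_*F$ by matrix factorizations
$P_\bullet$. The augmented complex $\pi^*P_\bullet\to F$ is exact outside $E$,
so its totalization lies in $\cL$. Hence $F$ lies in $\cL$, and
Lemma~\ref{l:sod} gives the second formula.
\end{proof}

\section{Landau-Ginzburg motivic measure}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Saturatedness was established after Proposition~\ref{p:proper}. Both
uniqueness statements follow from Theorem~\ref{t:bittner}.

We check that $m$ respects Bittner's relations. It vanishes on $\emptyset$ and
is additive on disjoint unions. Blowing up one component at a time, we may
therefore assume that the center $Y$ is connected. In codimension $0$ or $1$
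the relation is clear. In higher codimension, apply
Proposition~\ref{p:blowup} to each $W-a$ and sum over $a$ to get
\[
  m(X',W)-m(E,W)=m(X,W)-m(Y,W).
\]
So there is a group morphism $\mu$ with $\mu[X,W]=m(X,W)$ for $X$ smooth and
$W$ proper. It maps the unit $[\Spec k,0]$ to $\{k\}$.

For every variety $F$ we have
\begin{equation}\label{e:line}
  \mu[F\times\DA^1,\pr_2]=0 .
\end{equation}
Indeed, the left side is additive in $F$, so by Theorem~\ref{t:bittner} we may
take $F$ smooth and projective. Then $\pr_2$ is proper and has no critical
point.

It remains to prove multiplicativity on generators. Let $X$ and $Y$ be smooth
and connected, and let $W$ and $V$ be projective. Take $Z$, $h$ and $F$ from
Proposition~\ref{p:compact} below. Then
\[
  [X,W]\cdot[Y,V]=[Z,h]-[F\times\DA^1,\pr_2].
\]
By Proposition~\ref{p:open} and Theorem~\ref{t:TS} there are Morita
equivalences
\[
  \cC(h)\to\cC(W*V)\leftarrow\cC(W)\otimes\cC(V).
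\]
Together with \eqref{e:line} this gives
\[
  \mu([X,W]\cdot[Y,V])=\{\cC(h)\}=\{\cC(W)\}\{\cC(V)\}
  =\mu[X,W]\cdot\mu[Y,V].\qedhere
\]
\end{proof}

\section{Compactification}\label{s:compact}

\begin{proposition}\label{p:compact}
Let $X$ and $Y$ be smooth connected varieties with projective morphisms $W$
and $V$ to $\DA^1$. There are a smooth variety $Z$, containing $X\times Y$ as
an open subset, and a projective morphism $h\colon Z\to\DA^1$ extending $W*V$,
such that
\begin{enumerate}
\item $\Sing(h)\subset X\times Y$, and
\item $Z\setminus(X\times Y)$ is isomorphic over $\DA^1$ to $F\times\DA^1$
for some variety $F$.
\end{enumerate}
\end{proposition}

We need one preparation (cf.\ \cite{Go}, \cite[\S3.1]{CY}). We abbreviate
``simple normal crossing'' to snc.

\begin{lemma}\label{l:compare}
Let $D$ be a reduced snc divisor on a smooth projective variety $P_0$, and let
$A,B$ be divisors supported on $D$. There is a composition of blowing-ups
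$\rho\colon P\to P_0$, with $P$ smooth, such that
\begin{enumerate}
\item $\rho$ is an isomorphism outside $D$, the reduced preimage $D'$ of $D$
is snc, and $\rho^*\Omega^1(\log D)=\Omega^1(\log D')$;
\item near each point of $P$, either $\rho^*A\ge\rho^*B$ or
$\rho^*A\le\rho^*B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=\sum D_i$ with smooth, possibly disconnected $D_i$, and write
$A-B=\sum c_iD_i$. Blowing up some $D_i\cap D_j$ satisfies (a), as one sees in
the charts $x_i=y_i$, $x_j=y_iy_j$.

Call $(i,j)$ \emph{bad} if $c_i>0>c_j$ and $D_i\cap D_j\ne\emptyset$, and call
$c_i-c_j$ its \emph{weight}. Condition (b) says that no pair is bad. Blow up
$D_i\cap D_j$ for a bad pair of maximal weight $w$. This separates $D_i$ from
$D_j$, and the exceptional divisor has coefficient $e=c_i+c_j$.

A new bad pair consists of the exceptional divisor and the strict transform of
some $D_l$ that meets $D_i\cap D_j$. If $e>0>c_l$, then $(i,l)$ was bad, and
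the new weight is $e-c_l<c_i-c_l\le w$. The case $c_l>0>e$ is symmetric. So
the number of bad pairs of weight $w$ drops, and none of greater weight
appears. Hence the process ends.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compact}]
By Hironaka's theorem \cite{Hi}, $W$ extends to a morphism
$\overline W\colon\overline X\to\DP^1$ with $\overline X$ smooth and
projective, $X=\overline W{}^{-1}(\DA^1)$, and a fiber at infinity with snc
support. Choose $\overline Y$ in the same way. On
$P_0=\overline X\times\overline Y$, let $A$ and $B$ be the pole divisors of
$W$ and $V$. They have no common component. The support $D$ of $A+B$ is snc,
with complement $X\times Y$.

Near a point of $A\cap B$, the functions $1/W$ and $1/V$ are equations of $A$
and $B$. So
\[
  \omega=\frac{dV}{V}-\frac{dW}{W}
\]
is a section of $\Omega^1(\log D)$ there. Its residue along a component of $A$
is the multiplicity of that component, which is non-zero in $k$. Hence
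$\omega$ vanishes at no point of $A\cap B$.

Apply Lemma~\ref{l:compare}, and put $A'=\rho^*A$ and $B'=\rho^*B$. By part
(a) of the lemma, $\omega$ vanishes at no point of $A'\cap B'$ as a section of
$\Omega^1(\log D')$. Let $C=\max(A',B')$, taken coefficientwise; its support
is $D'$. If $u$ is a local equation of $C$, then $u(W+V)$ is regular. Let $t$
be the coordinate of $\DA^1$, and define a closed subscheme
$Z\subset P\times\DA^1$ by the local equations
\[
  u(W+V)=tu .
\]
Let $h=t|_Z$. This morphism is projective. Over $X\times Y$ the function $u$
is a unit, so there $Z$ is the graph of $W*V$. Over $D'$ the equation becomes
$u(W+V)=0$, which does not involve $t$. This proves (b).

Let $(q,t_0)\in Z$ be a closed point with $q\in D'$. By symmetry we may assume
that $A'\ge B'$ near $q$. Then $q\in A'$, and we can take $u=1/W$. The
function $g=V/W$ is regular at $q$, and $Z$ has the equation
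\[
  1+g=tu .
\]
As $u(q)=0$, we have $g(q)=-1$. So $V=g/u$ has a pole at $q$, and
$q\in A'\cap B'$. In $\Omega^1(\log D')$ we compute
\[
  d(1+g-t_0u)=g\,\omega-t_0u\,\frac{du}{u}.
\]
Since $du/u$ is a section of $\Omega^1(\log D')$, the value of this form at
$q$ is $-\omega(q)\ne0$. So its value in the ordinary cotangent space at $q$
is non-zero as well. By the Jacobian criterion, $h$ is smooth at $(q,t_0)$.
Thus $Z$ is smooth and (a) holds.
\end{proof}

\end{document}
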